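\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\MC}{\mathcal M_1(X,\Gamma)}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\numberwithin{equation}{section}
\title[A short proof of single generation]{A short proof of single generation for transformation group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
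Elliott, Li, and Niu proved that $C(X)\rtimes\Gamma$ is singly generated
for free minimal actions of finitely generated amenable groups with the
uniform Rokhlin property and Cuntz comparison of open sets. We give a
short elementary proof, which applies to all countable amenable groups.
\end{abstract}
\maketitle

\section{Introduction}

Kadison's generator problem asks for a single generator of each von
Neumann algebra with separable predual (see \cite{Ge}). A solution of the
last open case, that of $\mathrm{II}_1$ factors, was announced in
\cite{OpenAI}. Among unital separable $C^*$-algebras, those which absorb
a UHF algebra or $\mathcal Z$ are singly generated \cite{OZ,TW}, and so
are Villadsen algebras of the first type \cite{LNR}, but some simple AH
algebras are not \cite{ELNcounter}. Single generation has recently been
derived from strict comparison for simple tracial algebras
\cite{ELNcomparison} (see also \cite{Ma}), and from strict or dynamical
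comparison for certain actions on the Cantor set \cite{BCC}.

The crossed product of a minimal homeomorphism can fail to have strict
comparison \cite{GK}. Elliott, Li, and Niu \cite[Theorem~1.1]{ELN}
reached such algebras by assuming instead the uniform Rokhlin property
(URP) and Cuntz comparison of open sets (COS). They proved the following
theorem for finitely generated $\Gamma$, and left the countable case open
\cite[Remark~6.2]{ELN}. We give a short proof in which finite generation
plays no part.

\begin{theorem}\label{thm:main}
Let a countable discrete amenable group $\Gamma$ act freely and minimally
on a nonempty compact metrizable space $X$, with the URP and COS. Then
$C(X)\rtimes\Gamma$ is singly generated.
\end{theorem}

Niu \cite{NiuZd} showed that free minimal actions of $\mathbb Z^d$ always
have the URP and COS, so we also recover \cite[Corollary~1.2]{ELN}.

\begin{corollary}
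The crossed product of any free minimal action of $\mathbb Z^d$ on a
nonempty compact metrizable space is singly generated.
\end{corollary}

We construct two self-adjoint generators, $H\in C(X)$ and $K$. The
function $H$ maps a sequence of disjoint closed subsets of $X$ into
disjoint intervals. The block of $K$ between two of these sets can then
be cut out by functions of $H$, so each off-diagonal block can hold one
element of our choice. Three observations show that this is enough room.
\begin{enumerate}
\item By minimality, each of the sets supports a finite frame. Given the
first frame, the whole algebra is generated by finitely many Fourier sums
from each block in a chain of blocks.
\item By freeness, finitely many Fourier sums in one block can be
recovered from one element of that block and finitely many positive
functions (Proposition~\ref{prop:fourier}).
\item Finitely many positive functions can be recovered from $H$ and one
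element of another block (Proposition~\ref{prop:functions}).
\end{enumerate}
The third observation is the main point. The URP gives a function $h$
whose level sets all have small measure. Cut a positive function into
thin slices along these level sets. By COS, each slice equals $z^*z$ for
some $z$ with range in a prescribed open set. Slices at separated levels
can share that open set, because functions of $h$ separate them again on
the right. Since $z$ alone determines the slice, we never have to undo
the comparison.

The proof in \cite{ELN} uses the stable rank one theorem of \cite{LN},
the Hilbert module comparison theorem of \cite{CEI}, two-variable
spectral filters, and two matrix encodings in Rokhlin towers with a count
of the available positions. None of these is needed here. Apart from
textbook material, we quote only one standard lemma on Cuntz comparison.

Several ingredients have earlier sources. Reconstruction from finite
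frames, the use of COS to move small sets to reserved places, and the
assembly of countably many local problems in disjoint spectral intervals
come from \cite{ELN}. Labelling blocks by the spectrum of one generator
goes back at least to Olsen and Zame \cite{OZ}. The fact that diagonal
elements take up little room underlies the work of Shen \cite{Shen} and
its $C^*$-analogue \cite{BCC}, and comparison is also used to store small
elements in \cite{ELNcomparison}. Observation (2) is the usual way of
isolating Fourier coefficients of a free action; compare Popa's theorem
that a separable $\mathrm{II}_1$ factor with a Cartan subalgebra is
singly generated \cite{Popa}.

Section~2 extracts one consequence from each of the URP and COS.
Section~3 provides the frames, Section~4 proves observations (2) and (3),
and Section~5 constructs the generators.

\section{Notation and preliminaries}

\subsection{Crossed products, towers, and comparison}
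The group $\Gamma$ acts on $X$ on the right, and $\MC$ is the weak*
compact set of invariant Borel probability measures. In
$A=C(X)\rtimes\Gamma$ the canonical unitaries satisfy
$(u_\gamma fu_\gamma^*)(x)=f(x\gamma)$. The finite Fourier sums
$\sum_\gamma f_\gamma u_\gamma$ form a dense $*$-subalgebra $A_0$.
Supports of functions are closed supports. The function
$u_\gamma^*fu_\gamma$ has support $(\supp f)\gamma$, and hence
\begin{equation}\label{eq:orth}
 fu_\gamma u_\nu^*f=0\qquad\text{if }
 (\supp f)\gamma\cap(\supp f)\nu=\varnothing.
\end{equation}

For positive $a,b$, we write $a\precsim b$ if $c_n^*bc_n\to a$ for some
sequence $(c_n)$. For open $U\subseteq X$, let $\varphi_U\in C(X,[0,1])$
be any function with $\{\varphi_U>0\}=U$; its Cuntz class depends only on
$U$. The next two properties are due to Niu \cite{NiuURP}, and we state
them in the form used in \cite{ELN}.

\begin{definition}
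The action has the \emph{URP} if, given a nonempty finite
$F\subseteq\Gamma$ and $\varepsilon>0$, there are finitely many open sets
$B_s\subseteq X$ and finite sets $E_s\subseteq\Gamma$ with
$|E_sF\mathbin\triangle E_s|<\varepsilon|E_s|$, such that the levels
$B_s\gamma$ ($\gamma\in E_s$, all $s$) are pairwise disjoint and the
complement of their union has measure less than $\varepsilon$ for all
$\mu\in\MC$.
\end{definition}

\begin{definition}
The action has \emph{COS} if there are $\lambda>0$ and $m\in\mathbb N$
such that $\varphi_U\precsim\varphi_W^{\oplus m}$ in $M_m(A)$ whenever
$U,W$ are open and $\mu(U)\leq\lambda\mu(W)$ for all $\mu\in\MC$.
\end{definition}

For closed $T,S\subseteq X$, define the \emph{block}
\[
 A(T,S)=\{a\in A: f'a=0=af\text{ for all }f',f\in C(X)
                 \text{ with }f'|_T=0,\ f|_S=0\}.
\]
It is a linear subspace with adjoint $A(S,T)$, and it contains $f'Af$
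whenever $\supp f'\subseteq T$ and $\supp f\subseteq S$. For
$a\in A(T,S)$ and arbitrary $f',f\in C(X)$,
\begin{equation}\label{eq:local}
 f'af\ \text{ depends only on }f'|_T\text{ and }f|_S.
\end{equation}

From now until the end of Section~4, the action is as in
Theorem~\ref{thm:main} and $\Gamma$ is infinite. By minimality and
compactness, finitely many translates of any nonempty open set cover $X$.
As $X$ is infinite by freeness, it has no isolated points. Each orbit
therefore meets each nonempty open set in infinitely many points.

\subsection{A function with small level sets}

\begin{lemma}\label{lem:levels}
For every $\varepsilon>0$ there are $h\in C(X,[0,1])$ and $\delta>0$ such
that $\mu(h^{-1}(J))<\varepsilon$ for all $\mu\in\MC$ and all intervals
$J\subseteq\R$ of length at most $\delta$.
\end{lemma}

\begin{proof}
Assume $\varepsilon<1$, and apply the URP with $\varepsilon$ and any $F$
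with $|F|\geq2/\varepsilon$. Since $|F|\leq|E_sF|<2|E_s|$, each
$n_s=|E_s|$ exceeds $1/\varepsilon$. Enumerate $E_s$ as
$\gamma_{s,1},\ldots,\gamma_{s,n_s}$ and put
\[
 h=\sum_s\sum_{i=1}^{n_s}\frac1i\,
     u_{\gamma_{s,i}}^*\varphi_{B_s}u_{\gamma_{s,i}}.
\]
Let $\mu\in\MC$. The set $\{h=0\}$ is the complement of the towers, so it
has measure less than $\varepsilon$. For $t>0$, invariance and
$\sum_sn_s\mu(B_s)\leq1$ give
\[
 \mu\{h=t\}=\sum_s\sum_{i=1}^{n_s}\mu\{\varphi_{B_s}=it\}
 \leq\sum_s\mu(B_s)<\varepsilon.
\]
If no $\delta$ works, there are $\mu_n\in\MC$ and intervals $J_n$ with
lengths tending to zero and $\mu_n(h^{-1}(J_n))\geq\varepsilon$. Along a
subsequence, $\mu_n\to\mu\in\MC$ and the endpoints of $J_n$ converge to
some $t\in[0,1]$. For $\eta>0$, the closed set $\{|h-t|\leq\eta\}$
eventually contains $h^{-1}(J_n)$, so its $\mu$-measure is at least
$\varepsilon$. Letting $\eta\to0$ gives $\mu\{h=t\}\geq\varepsilon$, a
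contradiction.
\end{proof}

\subsection{Factoring functions of small support}
We use the following standard fact \cite[Lemma~2.2]{KR}: if $a,b\in A_+$
and $\|a-b\|<\eta$, then $(a-\eta)_+=c^*bc$ for some $c\in A$. It follows
that the same conclusion holds for every $\eta>0$ when $a\precsim b$.

\begin{lemma}\label{lem:factor}
For every nonempty open $Q\subseteq X$ there is $\varepsilon>0$ with the
following property. If $f\in C(X)_+$ is supported in an open set $U$ with
$\mu(U)<\varepsilon$ for all $\mu\in\MC$, then $f=z^*z$ for some
$z\in A(\overline Q,\supp f)$.
\end{lemma}

\begin{proof}
Let $\lambda,m$ be the COS constants. An orbit meets $Q$ in $m$ distinct
points, so there are a nonempty open set $W$ and
$\gamma_1,\ldots,\gamma_m\in\Gamma$ such that the sets
$\overline W\gamma_i$ are disjoint and contained in $Q$. Suppose that $n$
translates of $W$ cover $X$, and put $\varepsilon=\lambda/n$. For $f$ and
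$U$ as in the statement, $\mu(U)<\lambda\mu(W)$ for all $\mu\in\MC$, and
hence $\varphi_U\precsim\varphi_W^{\oplus m}$.

By \eqref{eq:orth}, the row $R=(u_{\gamma_i}^*\varphi_W^{1/2})_{i=1}^m$
satisfies $R^*R=\varphi_W^{\oplus m}$, while $q=RR^*$ is a function
supported in $Q$. Thus $\varphi_U\precsim q$ in $A$. Choose $\varphi_U$
equal to $1$ on $\supp f$, and $c\in A$ with
$(\varphi_U-\frac12)_+=c^*qc$. Then $z=\sqrt2\,q^{1/2}cf^{1/2}$ is as
required.
\end{proof}

\section{Finite frames}

For $\chi\in C(X)_+$, a \emph{$\chi$-frame} is a finite family $\cV$ in
$\chi A_0$ with $\sum_{v\in\cV}v^*v=1$.

\begin{lemma}\label{lem:frame}
Every nonzero $\chi\in C(X)_+$ has a $\chi$-frame.
\end{lemma}

\begin{proof}
For a suitable finite $F\subseteq\Gamma$, the function
$s=\sum_{\gamma\in F}u_\gamma^*\chi^2u_\gamma$ is strictly positive. Take
the elements $\chi u_\gamma s^{-1/2}$, $\gamma\in F$.
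\end{proof}

In the main proof each frame is recovered from its predecessor. The first
one comes from a tower with three levels. Condition (2) below keeps it
from interfering with the other data.

\begin{lemma}\label{lem:first}
There are $L=L^*\in A$, functions $\chi_0,d\in C(X)_+$ with
$\supp d\subseteq\supp\chi_0$, and closed sets $N,N'\subseteq X$ with
$\intt N\ne\varnothing$, such that $N$, $N'$, and $\supp\chi_0$ are
pairwise disjoint and
\begin{enumerate}
\item $C^*(1,L,d)$ contains a $\chi_0$-frame;
\item $f'Lf=0$ whenever $f'\in C(X)$ vanishes outside $N$ and $f\in C(X)$
vanishes on $N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix distinct $\gamma_1,\gamma_2\in\Gamma\setminus\{e\}$ and write
$u_i=u_{\gamma_i}$. By freeness there is $\xi\in C(X,[0,1])$, equal to
$1$ on a nonempty open set, such that $O=\supp\xi$, $O\gamma_1$, and
$O\gamma_2$ are disjoint. Let $N\subseteq\intt\{\xi=1\}$ be closed with
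nonempty interior, and put
\[
 N'=N\gamma_1,\qquad
 L=\xi u_1+u_1^*\xi+u_1^*\xi u_2+u_2^*\xi u_1,\qquad
 d=u_2^*\xi u_2.
\]
By \eqref{eq:orth}, $C^*(1,L,d)$ contains
\[
 v_1=dL=u_2^*\xi^2u_1,\qquad v_2=v_1L-d^3=u_2^*\xi^3,
\]
and hence also the function
\[
 \chi_0=(1-v_1^*v_1-v_2^*v_2)^{1/2}=(1-u_1^*\xi^4u_1-\xi^6)^{1/2}.
\]
This function vanishes on a neighborhood of $N\cup N'$ and equals $1$ on
$O\gamma_2=\supp d$. In particular $v_i=\chi_0v_i$, so
$(\chi_0,v_1,v_2)$ is a $\chi_0$-frame. For $f',f$ as in (2),
\[
 f'Lf=f'\xi u_1f=f'\xi\,(u_1fu_1^*)\,u_1=0,
\]
because $f'$ vanishes on $O\gamma_1\cup O\gamma_2$ and $u_1fu_1^*$
vanishes on $N$.
\end{proof}

\section{Recovery of Fourier sums and of diagonal functions}

\begin{proposition}\label{prop:fourier}
Let $\chi',\chi\in C(X)_+$ be supported in closed sets $S',S$,
respectively, and let $\cG\subseteq\chi'A_0\chi$ be finite. There is
$b\in A(S',S)$ such that every element of $\cG$ is a finite linear
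combination of products $f'bf$, where $f',f\in C(X)_+$ are supported in
$S',S$, respectively.
\end{proposition}

\begin{proof}
Choose a finite $F\subseteq\Gamma$ such that every element of $\cG$ is a
sum of terms $\chi'gu_\gamma\chi$ with $g\in C(X)$ and $\gamma\in F$. Put
$\sigma=\sum_{\nu\in F}u_\nu$ and $b=(\chi')^{1/2}\sigma\chi^{1/2}$. By
freeness and compactness there are finitely many $\rho_i\in C(X)_+$ with
$\sum_i\rho_i^2=1$ such that, for each $i$, the sets $(\supp\rho_i)\nu$,
$\nu\in F$, are disjoint. For $\gamma\in F$, \eqref{eq:orth} gives
$\rho_i\sigma u_\gamma^*\rho_i=\rho_i^2$. Therefore
\[
 \chi'gu_\gamma\chi
 =\sum_i\bigl((\chi')^{1/2}g\rho_i\bigr)\,b\,
        \bigl(\chi^{1/2}u_\gamma^*\rho_iu_\gamma\bigr).
\]
Finally, write $g$ as a linear combination of positive functions.
\end{proof}

\begin{proposition}\label{prop:functions}
Let $T,S\subseteq X$ be closed with $\intt T\neq\varnothing$, and let
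$f_1,\ldots,f_p\in C(X)_+$ be supported in $S$. There are $y\in A(T,S)$
and $h',h\in C(X,[0,1])$ such that each $f_k$ is a finite sum of elements
$z^*z$ with
\[
 z=\psi'(h')\,y\,\psi(h),\qquad \psi',\psi\in C(\R).
\]
\end{proposition}

\begin{proof}
Choose nonempty open sets $Q_{k,r}\subseteq T$, for $1\leq k\leq p$ and
$r\in\mathbb Z/3\mathbb Z$, with disjoint closures. Let
$h'\in C(X,[0,1])$ be constant on each of these closures, with distinct
values. Take $\varepsilon>0$ which works in Lemma~\ref{lem:factor} for
all the $Q_{k,r}$, and let $h,\delta$ be given by Lemma~\ref{lem:levels}
for this $\varepsilon$.

Fix an integer $M\geq4/\delta$. The functions $\tau_i(t)=(1-|Mt-i|)_+$,
$0\leq i\leq M$, sum to $1$ on $[0,1]$. The support $J_i$ of $\tau_i$ has
length $2/M$, so it lies in an open interval of length $\delta$. Writing
$[i]$ for the class of $i$ modulo $3$, we obtain from
Lemma~\ref{lem:factor} elements
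\[
 z_{k,i}\in A\bigl(\overline{Q_{k,[i]}},\,S\cap h^{-1}(J_i)\bigr)
 \qquad\text{with}\qquad z_{k,i}^*z_{k,i}=f_k\,\tau_i(h).
\]
Thus $f_k=\sum_iz_{k,i}^*z_{k,i}$. Put $y=\sum_{k,i}z_{k,i}\in A(T,S)$.

Fix $k$ and $i$. Choose $\psi'$ so that $\psi'(h')$ is $1$ on
$\overline{Q_{k,[i]}}$ and $0$ on the other closures. Choose $\psi$ equal
to $1$ on $J_i$ and to $0$ on all $J_j$ with $|j-i|\geq3$; these
intervals do not meet $J_i$. By \eqref{eq:local},
\[
 \psi'(h')\,y\,\psi(h)=\sum_{j:\,[j]=[i]}z_{k,j}\,\psi(h)=z_{k,i}.\qedhere
\]
\end{proof}

\section{Assembly of the generators and proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma$ is finite, then $X$ is a single free orbit and $A$ is a full
matrix algebra, which is singly generated. Assume that $\Gamma$ is
infinite.

\smallskip\noindent\emph{(1) The data.}
Take $L,\chi_0,d,N,N'$ and a $\chi_0$-frame $\cV_0$ in $C^*(1,L,d)$ from
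Lemma~\ref{lem:first}, and put $C_0=\supp\chi_0$. Fix $x_0\in\intt N$. As
$x_0$ is not isolated, there are disjoint closed sets
$C_1,C_2,\ldots\subseteq(\intt N)\setminus\{x_0\}$ with nonempty
interiors such that every neighborhood of $x_0$ contains all but finitely
many of them. For $n\geq1$, choose a nonzero $\chi_n\in C(X)_+$ supported
in $C_{2n}$ and, by Lemma~\ref{lem:frame}, a $\chi_n$-frame $\cV_n$.

Let $(a_n)_{n\geq0}$ be a sequence in $A_0$ which is dense in $A$. For
$n\geq0$, apply Proposition~\ref{prop:fourier} to the finite set
\[
 \cG_n=\{wv^*,\ wa_nv^*: w\in\cV_{n+1},\ v\in\cV_n\}
 \subseteq\chi_{n+1}A_0\chi_n.
\]
Each $C_{2n}$ occurs in at most two of these applications. So we obtain
elements $b_n\in A(C_{2n+2},C_{2n})$ and finite sets $\cF_n$ of positive
functions supported in $C_{2n}$ such that
\begin{equation}\label{eq:span}
 \cG_n\subseteq\operatorname{span}(\cF_{n+1}\,b_n\,\cF_n)\qquad(n\geq0).
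\end{equation}
Add $d$ to $\cF_0$. Now apply Proposition~\ref{prop:functions} to each
$\cF_n$, with $T=C_{2n+1}$ and $S=C_{2n}$. Denote the resulting element
by $y_n\in A(C_{2n+1},C_{2n})$, and the functions $h',h$ by
$h_{2n+1},h_{2n}$, respectively.

\smallskip\noindent\emph{(2) The generators.}
There is $H\in C(X,[0,3])$ with
\begin{equation}\label{eq:H}
 H=3^{-j}(1+h_j)\text{ on }C_j\quad(j\geq0),\qquad
 H=3\text{ on }N',\qquad H\geq1\text{ outside }N.
\end{equation}
Indeed, Tietze's theorem extends the prescribed values on $C_0\sqcup N'$
to a continuous map $X\setminus\intt N\to[1,3]$. Together with
$H(x_0)=0$, the remaining prescribed values define a continuous function
on the closed set $\{x_0\}\cup\bigcup_{j\geq1}C_j\subseteq\intt N$. A
second extension gives $H$.

Choose $\varepsilon_n>0$ with
$\sum_n\varepsilon_n(\|b_n\|+\|y_n\|)<\infty$, and put
\begin{equation}\label{eq:K}
 K=L+\sum_{n\geq0}\varepsilon_n(b_n+b_n^*+y_n+y_n^*),
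 \qquad D=C^*(1+H+iK).
\end{equation}
The algebra $D$ contains $K$ and the invertible positive element $1+H$,
hence also $1$ and $H$. We show that $D=A$.

\smallskip\noindent\emph{(3) Recovery of the blocks.}
For $j\geq0$, let $\theta_j\in C(\R)$ equal $1$ on $[3^{-j},2\cdot3^{-j}]$
and vanish outside $(2\cdot3^{-j-1},3^{-j+1})$. By \eqref{eq:H},
$\theta_j(H)$ equals $1$ on $C_j$ and vanishes on $N'$ and on every other
$C_l$. If $j\geq1$, it also vanishes outside $N$. Thus
Lemma~\ref{lem:first}(2) gives
\[
 \theta_j(H)\,L\,\theta_l(H)=0\qquad(j\geq1,\ l\geq0).
\]
The elements $b_n,b_n^*,y_n,y_n^*$, $n\geq0$, lie in blocks $A(C_j,C_l)$
with pairwise different ordered pairs $(j,l)$. By \eqref{eq:local},
\[
 \theta_{2n+2}(H)\,K\,\theta_{2n}(H)=\varepsilon_nb_n,\qquad
 \theta_{2n+1}(H)\,K\,\theta_{2n}(H)=\varepsilon_ny_n.
\]
So $D$ contains all the $b_n$ and $y_n$, and then $L\in D$ by
\eqref{eq:K}.

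\smallskip\noindent\emph{(4) Recovery of the algebra.}
On $C_j$ we have $h_j=3^jH-1$. Hence, by \eqref{eq:local}, for all
$\psi',\psi\in C(\R)$,
\[
 \psi'(h_{2n+1})\,y_n\,\psi(h_{2n})
 =\psi'(3^{2n+1}H-1)\,y_n\,\psi(3^{2n}H-1)\in D.
\]
By the choice of $y_n$, it follows that $\cF_n\subseteq D$ for all $n$.
Then \eqref{eq:span} gives $\cG_n\subseteq D$ for all $n$. Since
$L,d\in D$, the frame $\cV_0$ lies in $D$. The identity
\[
 w=\sum_{v\in\cV_n}(wv^*)\,v\qquad(w\in\cV_{n+1})
\]
shows by induction that every $\cV_n$ lies in $D$. Finally,
\[
 a_n=\sum_{w\in\cV_{n+1}}\sum_{v\in\cV_n}w^*\,(wa_nv^*)\,v\in D
 \qquad(n\geq0).
\]
The $a_n$ are dense in $A$, so $D=A$.
\end{proof}

\begin{remark}
Amenability, the URP, and COS enter only through
Proposition~\ref{prop:functions}; everything else holds for any free
minimal action of a countably infinite group on a compact metrizable
space. Even there, the F\o lner condition on the tower shapes serves only
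to make the towers tall.
\end{remark}

\begin{remark}
In \cite{ELN} the frames are built from the unitaries $u_\gamma$, so all
of these have to be recovered first. That is where finite generation is
used. Here each frame is obtained from the previous one and the finitely
many elements $wv^*$, and no unitary has to be known in advance.
\end{remark}

\end{document}
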